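# Diamonds and the complexity of ω₁-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedman and Soukup proved that under V=L the classes of Aronszajn, special Aronszajn, Suslin and Kurepa trees are complete at their levels of the projective hierarchy on $\omega_1^{\omega_1}$. We obtain completeness for special trees from $\diamondsuit^*$ alone, and for Aronszajn trees from $\diamondsuit^+$ alone. From $\diamondsuit^+$ we also prove that isomorphism of Suslin trees is a complete analytic equivalence relation. Matching independence results determine exactly which of these five statements follow from each of $\diamondsuit$, $\diamondsuit^*$ and $\diamondsuit^+$.

## 1. Introduction

Let AT, sAT, ST and KT be the sets of codes for Aronszajn, special Aronszajn, Suslin and Kurepa trees on $\omega_1$. Let Stat be the set of stationary subsets of $\omega_1$. Pointclasses are boldface, and completeness refers to continuous reductions.

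### Known results

Friedman and Soukup [6] proved that if V=L, then AT and ST are $\Pi^1_1$-complete, sAT is $\Sigma^1_1$-complete, and KT is $\Pi^1_2$-complete.

For the first three classes they use $\diamondsuit^+$ to construct reductions from Stat or its complement. They then use the $\Pi^1_1$-completeness of Stat in L [4]. By Fernandes, Moreno and Rinot [3, Theorem C], completeness of Stat also follows from the second-order reflection principle $\mathrm{Dl}^*_{\omega_1}(\Pi^1_2)$. Thus the weakest previously known hypothesis, to my knowledge, is $\diamondsuit^+$ together with completeness of Stat. This holds, for example, under Devlin's $\diamondsuit^\sharp$.

Hyttinen and Kulikov [7] found complete analytic isomorphism relations in L for other uncountable structures, such as dense linear orders.

### New results

**Theorem A.**

1. $\diamondsuit^*$ implies that sAT is $\Sigma^1_1$-complete.
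2. Assume $\diamondsuit^+$. For every analytic set $A$ there is a continuous map $x\mapsto T^x$ such that $T^x$ is Kurepa if $x\in A$ and Aronszajn otherwise. In particular, AT is $\Pi^1_1$-complete.
3. Assume $\diamondsuit^+$. For every analytic equivalence relation $E$ on $2^{\omega_1}$ there is a continuous map $x\mapsto T^x\in\mathrm{ST}$ such that
$$xEy\iff T^x\cong T^y\iff T^x\text{ and }T^y\text{ are club-isomorphic}.$$

Part 3 appears to be new even under V=L.

**Theorem B.** Add $\aleph_2$ Cohen subsets of $\omega_1$ to a model of CH, so that $\diamondsuit$ holds. In the extension:

1. None of AT, ST, sAT is $\Delta^1_1$, and none is complete for its pointclass.
2. Isomorphism on ST is not a complete analytic equivalence relation.
3. Stat reduces to neither AT nor ST.

**Theorem C.** Each of the following is consistent relative to an inaccessible cardinal.

1. $\diamondsuit^+$ holds, ST is not $\Pi^1_1$-complete, and KT is $\Sigma^1_1$-complete (hence not $\Pi^1_2$-complete).
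2. $\diamondsuit^*$ holds, AT is not $\Pi^1_1$-complete, and isomorphism on ST is not complete.

The table records whether each principle implies completeness.

| | sAT | AT | $\cong$ on ST | ST | KT ($\Pi^1_2$) |
|---|---|---|---|---|---|
| $\diamondsuit$ | no | no | no | no | no |
| $\diamondsuit^*$ | **yes** | no | no | no | no |
| $\diamondsuit^+$ | **yes** | **yes** | **yes** | no | no |

Under $\diamondsuit^+$, Stat reduces to ST [6, Theorem 3.1]. So Stat is not complete in the model of Theorem C(1), and the hypotheses of Theorem A are strictly weaker than the earlier one.

In the arXiv numbering of [6], Theorem B answers Question 5.4, which asks for a natural class that is neither $\Delta^1_1$ nor complete. It also shows that the existence of a Suslin tree does not suffice to reduce Stat to ST, a problem raised in [6, §3]. Theorem C(1) answers Question 5.2, which asks whether KT can be nonempty and $\Delta^1_2$.

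### Sources of ideas

Section 4 adapts the classical construction of a Kurepa family from $\diamondsuit^+$ [9, II.7]. In Section 5, indexing partial isomorphisms by witnesses and closed sets goes back to Shelah and Väisänen [15], who worked at inaccessible cardinals. Section 6 uses the absoluteness method of Mekler and Shelah [11], together with preservation of subtrees (see [12, §2] for its history). The forcing class in Section 7 is a variant of Shelah's $S$-complete forcing [14, V]. For related forcing relative to a guessing sequence, see Lietz [10] and Sakai [13].

## 2. Preliminaries

We assume CH, so $\omega_1^{\omega_1}$ and $2^{\omega_1}$ are homeomorphic. An analytic set has the form
$$A=\{x: W^x\text{ has a cofinal branch}\},\qquad W^x=\{p\in2^{<\omega_1}:(x{\restriction}|p|,p)\in W\}.$$
Here $W$ is a downward closed set of pairs of sequences of equal length, and $|p|$ is the length of $p$. Projections of Borel sets are analytic [5]. Standard facts about trees and forcing are in [1, 8, 9]. Limit ordinals are nonzero.

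As in [6], the four classes consist of *regular* trees: they are rooted, and every node has at least two immediate successors and has extensions to all higher levels. We write $T_\alpha$ for the $\alpha$th level. A set of nodes is *special* if it is a countable union of antichains.

A *normal* tree is a nonempty downward closed $T\subseteq\omega^{<\omega_1}$ with countable levels, in which every node extends to all higher levels of $T$, and every nonmaximal $t$ has all the successors $t^\frown n$.

In our constructions, each $T^x_{\le\alpha}$ depends only on a bounded part of $x$, and all choices use a fixed well-ordering. Enumerating $T^x$ level by level therefore gives a continuous map into codes for trees on $\omega_1$.

Under $\diamondsuit^*$, fix an increasing sequence of countable (hence transitive) models $N_\alpha\prec H(\omega_1)$, with $\alpha\in N_\alpha$ and with union $H(\omega_1)$. Put $H_\alpha=\bigcup_{\beta<\alpha}N_\beta$. Include in $N_\alpha$ the guesses at $\alpha$ and the first $\alpha$ terms of a fixed enumeration of $H(\omega_1)$, as a sequence. Then:

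**(O1)** For every $X\subseteq H(\omega_1)$, we have $X\cap H_\alpha\in N_\alpha$ for club many $\alpha$.

Under $\diamondsuit^+$ we also arrange:

**(O2)** For any $X_1,\dots,X_n\subseteq\omega_1$ there is a club $C$ of limit ordinals such that $C\cap\alpha$ and all $X_i\cap\alpha$ belong to $N_\alpha$ whenever $\alpha\in C$.

We may require each $N_\alpha$ to contain a prescribed element of $H(\omega_1)$.

**Lemma 2.1** (a form of Todorčević's pressing down lemma [16]). Let $T$ be a rooted $\omega_1$-tree, and let $A_\xi\subseteq T$ be special for $\xi<\omega_1$. If $T_\alpha\subseteq\bigcup_{\xi<\alpha}A_\xi$ for all $\alpha$ in a club $C$, then $T$ is special.

*Proof.* Let $t$ have height $\alpha>0$. If $\alpha\in C$, let $r(t)$ be its predecessor at a height $\xi<\alpha$ with $t\in A_\xi$. Otherwise use the height $\max((C\cup\{0\})\cap\alpha)$.

Each fibre of $r$ is contained in the union of some $A_\xi$ and a countable set. Choose a map $k$ into $\omega$ that is injective on the chains of each fibre. Colour $t$ by the finite sequence $(k(t),k(r(t)),\dots)$, stopping at the root. Comparable nodes of the same colour are equal, by induction from the root along their $r$-iterates. ∎

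**Lemma 2.2.** Suppose a tree has no uncountable chain. Among any $\aleph_1$ pairwise disjoint finite sets of nodes, there are infinitely many such that nodes from different sets are always incomparable.

*Proof.* The Baumgartner–Malitz–Reinhardt lemma [2] gives two such sets in every uncountable subfamily. Apply $\omega_1\to(\omega_1,\omega)^2$. ∎

## 3. Proof of Theorem A(1)

Fix an analytic set $A$ and a point $x$. For limit $\alpha$, consider the countable set
$$B_\alpha=\{p\in W^x\cap2^\alpha\cap N_\alpha:\ p{\restriction}\beta\in H_\alpha\text{ for all }\beta<\alpha\}.$$

We build a normal tree $T=T^x$ and labels $c_t:2^{|t|}\to\omega+1$ for $t\in T$. Write $c(p,t)=c_t(p{\restriction}|t|)$ when $|p|\ge|t|$. We maintain two properties.

- **(I1)** For $s\in T$, $\beta>|s|$ and $n<\omega$, some $t\in T_\beta$ above $s$ has $c_u\ge n$ everywhere, for all $u\in(s,t]$.
- **(I2)** For limit $\alpha$, $t\in T_\alpha$ and $p\in B_\alpha$, we have $c(p,t)<\omega$. Moreover, for each $n$, we have $c(p,t{\restriction}\beta)\ge n$ for all sufficiently large $\beta<\alpha$.

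### The construction

The root has label $0$. At successor levels, add every $t^\frown n$, with constant label $n$.

A *promise* is a pair $(v,m)\in2^{<\omega_1}\times\omega$. Let $t\subseteq t'$ be nodes.

- For a set $Y$ of promises with $|v|\le|t|$, say that $t'$ *obeys $Y$ over $t$* if $c_u(p)\ge m$ whenever $u\in(t,t']$, $(v,m)\in Y$ and $v\subseteq p\in2^{|u|}$.
- For a set or tuple $F$ of binary sequences of length at least $|t'|$, say that $t'$ is *$(F,n)$-high over $t$* if $c(p,u)\ge n$ for all $p$ in $F$ and all $u\in(t,t']$.

At a limit $\alpha$, let $\mathbb P_\alpha$ consist of the quadruples $(t,Y,F,n)$ such that:

- $t\in T_{<\alpha}$ and $n<\omega$;
- $Y\subseteq H_\alpha$ is a finite set of promises with $|v|\le|t|$;
- $F\subseteq B_\alpha$ is finite.

Put $(t',Y',F',n')\le(t,Y,F,n)$ if:

1. $t'\supseteq t$, $Y'\supseteq Y$, $F'\supseteq F$ and $n'\ge n$;
2. $t'$ obeys $Y$ and is $(F,n)$-high over $t$;
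3. if $(v,m)\in Y'\setminus Y$, then $v$ is not an initial segment of any member of $F$.

This is a countable poset. One can freely enlarge $F$ and $n$, and by (I1) one can extend $t$ to any greater height below $\alpha$.

Take a countable $N^+\prec H(\omega_1)$ containing $\mathbb P_\alpha$ and $N_\alpha$. An $N^+$-generic filter $G$ gives a cofinal branch $t_G$ of $T_{<\alpha}$. Label it by
$$c_{t_G}(p)=\sup\{m:(v,m)\text{ is a promise occurring in }G\text{ and }v\subseteq p\}.$$
Then $t_G$ obeys $Y$ over $t$ for every $(t,Y,F,n)\in G$.

Each $p\in B_\alpha$ eventually enters $F$, and after that no new promise applies to $p$. Hence $c_{t_G}(p)<\omega$. Since $n$ is unbounded in $G$, (I2) holds for $t_G$.

For each $s\in T_{<\alpha}$ and $m<\omega$, choose such a $G$ containing $(s,\{(\emptyset,m)\},\emptyset,0)$, and put $t_G$ into $T_\alpha$. This ensures (I1). Make these choices in order type $\omega$, each time first extending $s$ to some $s^\frown j$, $j\ge m$, that avoids the finitely many earlier branches. The chosen branches are then distinct, so their labels are well defined.

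The tree $T$ is Aronszajn. Indeed, a cofinal branch $b$ would satisfy $b{\restriction}\alpha\in N_\alpha$ for some limit $\alpha$. But by genericity every $t_G\in T_\alpha$ differs from $b{\restriction}\alpha$.

### If $x\in A$, then $T$ is special

Let $z$ be a cofinal branch of $W^x$. For club many $\alpha$ we have $z{\restriction}\alpha\in B_\alpha$. The set
$$A_{\xi,n}=\{t:\ |t|>\xi,\ c(z,t)=n,\ \text{and }c(z,t{\restriction}\beta)>n\text{ whenever }\xi<\beta<|t|\}$$
is an antichain. By (I2), $T_\alpha\subseteq\bigcup_{\xi<\alpha}\bigcup_nA_{\xi,n}$ for club many $\alpha$. Apply Lemma 2.1.

### If $x\notin A$, then $T$ is not special

Suppose $\sigma:T\to\omega$ is injective on chains. Call $(t,Y)$ *$k$-dead* if no $t'\supsetneq t$ in $T$ that obeys $Y$ over $t$ has $\sigma(t')=k$. Let $Z$ be the set of all such triples $(t,Y,k)$ with $Y$ finite.

Take a countable $M\prec H(\theta)$, for large regular $\theta$, containing all these objects. Let $\alpha=M\cap\omega_1$. Then $M\cap H(\omega_1)=H_\alpha$. By (O1), both $\sigma{\restriction}T_{<\alpha}$ and $Z\cap H_\alpha$ lie in $N_\alpha$. So the model $N^+$ used at stage $\alpha$ contains every set
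$$D_k=\{(t,Y,F,n)\in\mathbb P_\alpha:\ \sigma(t)=k\text{ or }(t,Y)\text{ is }k\text{-dead}\}.$$

**Claim.** Each $D_k$ is dense.

*Proof.* Suppose $(t,Y,F,n)$ has no extension whose node has $\sigma$-value $k$. If $F=\emptyset$, then $(t,Y)$ is $k$-dead by elementarity. Otherwise list $F$ as $\bar p=(p_1,\dots,p_l)$.

For $\beta\ge|t|$, call $\bar v\in(W^x\cap2^\beta)^l$ *blocking* if there is no $t'\supsetneq t$ of height at most $\beta$ that obeys $Y$ over $t$, is $(\bar v,n)$-high over $t$, and has $\sigma(t')=k$. Call $\bar v$ *persistent* if it has a coordinatewise extension that is blocking at every higher level. Both notions are definable in $M$.

For $|t|\le\beta<\alpha$, the tuple $\bar p{\restriction}\beta$ is blocking. It belongs to $M$ by the definition of $B_\alpha$. By elementarity each of these tuples is persistent. By elementarity again, persistent tuples exist at every level in $[|t|,\omega_1)$.

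Since $W^x$ has no uncountable chain, Lemma 2.2 gives $l+1$ persistent tuples in $M$ such that entries of different tuples are incomparable. Each $p_i$ extends an entry of at most one of them. So one of these tuples, $\bar v$, has no entry that is an initial segment of a member of $F$.

Using (I1), extend $t$ to a node $t_1\in T_{<\alpha}$ above the level of $\bar v$, with all labels on $(t,t_1]$ at least $n$ and at least every number occurring in $Y$. Put
$$Y_1=Y\cup\{(v_i,n):1\le i\le l\}.$$
Then $(t_1,Y_1,F,n)$ extends the given condition.

Suppose $t'\supsetneq t_1$ obeys $Y_1$ over $t_1$. Choose a blocking extension $\bar v'$ of $\bar v$ at level $|t'|$. The node $t'$ obeys $Y$ over $t$ and is $(\bar v',n)$-high over $t$. Therefore $\sigma(t')\ne k$. So $(t_1,Y_1)$ is $k$-dead. ∎

Take any $t_G\in T_\alpha$, let $k=\sigma(t_G)$, and choose $(t,Y,F,n)\in G\cap D_k$. We have $\sigma(t)\ne k$ because $t\subsetneq t_G$. Also $(t,Y)$ is not $k$-dead, because $t_G$ obeys $Y$ over $t$. This contradiction proves Theorem A(1). ∎

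## 4. Proof of Theorem A(2)

Fix a downward closed regular Aronszajn tree $R\subseteq(\omega\setminus\{0\})^{<\omega_1}$, nodes $r_\rho\in R_\rho$, and a bijection $e:\omega_1\to2^{<\omega_1}$. Arrange that $R_{\le\alpha}$ and $(r_\rho)_{\rho\le\alpha}$ belong to $N_\alpha$.

Let $T^x$ consist of those $t\in\omega^{<\omega_1}$ such that:

1. $t{\restriction}\beta\in N_\beta$ for all $\beta\le|t|$;
2. $\{e(\xi):t(\xi)=0\}$ is a chain in $W^x$;
3. every maximal zero-free segment of $t$, shifted to start at $0$, belongs to $R$.

This tree is downward closed and has countable levels. It is regular, since the final zero-free segment of a node, possibly empty, can be extended arbitrarily within $R$.

A cofinal branch has uncountably many zeros by (3), so it gives an uncountable chain in $W^x$ by (2). Thus $T^x$ is Aronszajn if $x\notin A$.

Now let $z$ be a cofinal branch of $W^x$. Let $X$ be any uncountable subset of $X_z=\{\xi:e(\xi)\subseteq z\}$. Take $C$ for $X$ from (O2), and put
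$$Y=\{\min(X\setminus\eta):\eta\in C\}.$$
Then $Y\cap\beta\in N_\beta$ for every $\beta$. This is trivial if $C\cap\beta=\emptyset$. Otherwise $\gamma=\sup(C\cap\beta)$ belongs to $C$, and $Y\cap\beta$ is computed from $X\cap\gamma$ and $C\cap\gamma$, apart from at most one point.

Let $b\in\omega^{\omega_1}$ have zeros exactly on $Y$, with each gap of order type $\rho$ filled by $r_\rho$. Then $b{\restriction}\beta$ is computed from $Y\cap\beta$, $(r_\rho)_{\rho\le\beta}$ and one node of $R_{\le\beta}$. So $b$ is a cofinal branch of $T^x$.

Let $X$ range over $\aleph_2$ uncountable subsets of $X_z$ with pairwise countable intersections. The resulting branches are distinct, so $T^x$ is Kurepa. ∎

## 5. Proof of Theorem A(3)

Choose a downward closed set $W$ of triples of binary sequences of equal length such that
$$xEy\iff\exists z\,\forall\alpha\ (x{\restriction}\alpha,y{\restriction}\alpha,z{\restriction}\alpha)\in W.$$
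Regard $(u,v,z)\in W_\alpha$ as an edge from $u$ to $v$ in a multigraph on $2^\alpha$. Paths may traverse edges in either direction, so they are words in the free group on $W_\alpha$. Reducing a path gives a path with the same endpoints.

Choose permutations $\pi_a$ of $\omega$, for $a\in W$, such that every nonempty reduced word in them moves infinitely many points. These exist because $|W|\le2^{\aleph_0}$: let the free group on $2^\omega$ act, through restriction and left translation, on the disjoint union of the free groups on $2^n$ for $n\ge1$. For a path $P$, let $\pi_P$ be the corresponding composition.

An isomorphism $g$ of normal trees *follows* $a\in W_\alpha$ if, for every node $t$ of height below $\alpha$,
$$g(t^\frown n)=g(t)^\frown\pi_{a\restriction|t|}(n)\quad\text{for all but finitely many }n.$$

**Lemma 5.1.** Let $T,T'$ be normal trees of countable height $\alpha+1$. Let $\gamma<\alpha$, and let $\rho_\beta$ be a permutation of $\omega$ for each $\beta\in[\gamma,\alpha)$. Every isomorphism $T_{\le\gamma}\to T'_{\le\gamma}$ extends to an isomorphism $g:T\to T'$ such that, whenever $\gamma\le|t|<\alpha$, we have $g(t^\frown n)=g(t)^\frown\rho_{|t|}(n)$ for all but at most two $n$.

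*Proof.* Go back and forth between the top levels. At each step the domain consists of $T_{\le\gamma}$ and all initial segments of finitely many top nodes. Each $t$ in the domain with $\gamma\le|t|<\alpha$ carries a permutation $\tau_t$, differing from $\rho_{|t|}$ by at most a transposition. We require $g(t^\frown n)=g(t)^\frown\tau_t(n)$ wherever the left side is defined. Initially $\tau_t=\rho_\gamma$ for $|t|=\gamma$.

To add a top node $s$, let $t$ be its longest initial segment in the domain, with $t^\frown n\subseteq s$. The node $g(t)^\frown\tau_t(n)$ is not yet in the range. Choose a top node $s'$ above it, and map each $s{\restriction}\beta$ to $s'{\restriction}\beta$. For $|t|<\beta<\alpha$, choose $\tau_{s\restriction\beta}$ to send $s(\beta)$ to $s'(\beta)$. The back step is symmetric. ∎

### The construction

For limit $\alpha$, a *thread of length $\alpha$* is a pair $p=(a,c)\in N_\alpha$ such that:

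- $a\in W_\alpha$;
- $c\subseteq\alpha$ consists of limit ordinals and is closed in $\alpha$;
- $p{\restriction}\gamma:=(a{\restriction}\gamma,c\cap\gamma)$ belongs to $N_\gamma$ for all $\gamma\in c$.

Each such $p{\restriction}\gamma$ is again a thread. Call $p$ *cofinal* if $\sup c=\alpha$.

By recursion on $\alpha$, we define for every $u\in2^\alpha$ a normal tree $T^u$ of height $\alpha+1$ that end-extends all $T^{u\restriction\beta}$. For each thread $p=(a,c)$ of length $\alpha$, where $a$ goes from $u$ to $v$, we also define an isomorphism $g_p:T^u\to T^v$. It follows $a$ and extends $g_{p\restriction\gamma}$ for every $\gamma\in c$.

Normality determines the initial and successor steps. At a limit $\alpha$, put $S^u=\bigcup_{\beta<\alpha}T^{u\restriction\beta}$. Each cofinal thread gives an isomorphism
$$g_p^-=\bigcup_{\gamma\in c}g_{p\restriction\gamma}:S^u\to S^v$$
that follows its edge. Take a countable $N^+\prec H(\omega_1)$ containing $N_\alpha$, the family $(S^u:u\in2^\alpha\cap N_\alpha)$, and the family of all these $g_p^-$.

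For $u\in2^\alpha\cap N_\alpha$ and $s\in S^u$, choose a cofinal branch $b_{u,s}$ of $S^u$ through $s$. Choose these branches to be jointly generic over $N^+$ for the finite support product of the corresponding cones.

For $v\in2^\alpha\cap N_\alpha$, the top level of $T^v$ consists of all $g(b_{u,s})$, where $g:S^u\to S^v$ is a composition of maps $g_p^-$ and their inverses along a path from $u$ to $v$. The empty path is allowed. This level is countable, and each of its nodes is $S^v$-generic over $N^+$. Each $g_p^-$ extends uniquely to an isomorphism $g_p$ of the completed trees.

For $v\notin N_\alpha$, use any countable set of cofinal branches covering $S^v$ as the top level.

Finally, for a noncofinal thread $p=(a,c)$, use Lemma 5.1 to extend $g_{p\restriction\max c}$ to an isomorphism $g_p$ that follows $a$. If $c=\emptyset$, start from the map between the roots.

Let $T^x=\bigcup_\alpha T^{x\restriction\alpha}$.

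### Each $T^x$ is Suslin

Given a maximal antichain $B$, choose a limit $\alpha$ such that $x{\restriction}\alpha$ and $B\cap T^x_{<\alpha}$ belong to $N_\alpha$, and the latter is maximal in $T^x_{<\alpha}$. By genericity, every node of $T^x_\alpha$ lies above a member of $B\cap T^x_{<\alpha}$. So $B$ is countable.

### If $xEy$, then $T^x\cong T^y$

Take a witness $z$, and a club $C$ for $x,y,z$ from (O2). For $\alpha\in C$, the pair $((x,y,z){\restriction}\alpha,C\cap\alpha)$ is a thread. The associated isomorphisms cohere, and their union is as required.

### If $T^x$ and $T^y$ are club-isomorphic, then $xEy$

Let $h:T^x{\restriction}C\to T^y{\restriction}C$ be an isomorphism, where $C$ is a club of levels. Consider any of the club many limit points $\alpha$ of $C$ for which $x{\restriction}\alpha$, $y{\restriction}\alpha$ and the part of $h$ below level $\alpha$ belong to $N_\alpha$.

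Let $b=b_{x\restriction\alpha,\emptyset}$. By construction, $h(b)=g(b_{u,s})$ for some composition $g\in N^+$. The pairs $(r,r')$ with $|r|=|r'|\in C$ and $h(r)\ne g(r')$ form a dense subset of $S^{x\restriction\alpha}\times S^u$ that lies in $N^+$. Mutual genericity therefore implies $(u,s)=(x{\restriction}\alpha,\emptyset)$.

So $h(b)=g(b)$. Since $b$ is generic, it has a proper initial segment $t_\alpha$ above which $h$ and $g$ agree at all levels in $C\cap\alpha$. Write $g^\alpha=g$, and let $P_\alpha$ be its path from $x{\restriction}\alpha$ to $y{\restriction}\alpha$.

By Fodor's lemma, $t_\alpha$ has a constant value $t$ on a stationary set $I$. If $\alpha<\alpha'$ are in $I$, then $g^\alpha$ and $g^{\alpha'}$ agree on all nodes above $t$ of height below $\alpha$, because each such node extends to a level in $C\cap\alpha$.

Fix $\gamma\ge|t|$ and a node $s\supseteq t$ of height $\gamma$. For every $\alpha\in I$ above $\gamma$,
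$$g^\alpha(s^\frown n)=g^\alpha(s)^\frown\pi_{P_\alpha\restriction\gamma}(n)\quad\text{for all but finitely many }n.$$
By the choice of the $\pi_a$, the reduced form $R_\gamma$ of $P_\alpha{\restriction}\gamma$ does not depend on $\alpha$. It is a path from $x{\restriction}\gamma$ to $y{\restriction}\gamma$.

For $\gamma<\gamma'$, the path $R_\gamma$ is the reduced form of $R_{\gamma'}{\restriction}\gamma$. The finite lengths of the $R_\gamma$ are thus nondecreasing in $\gamma<\omega_1$, and hence eventually constant. From that point on no cancellation occurs, so $R_\gamma=R_{\gamma'}{\restriction}\gamma$.

Taking unions edge by edge gives a finite path from $x$ to $y$ whose edges are cofinal branches of $W$. Since $E$ is an equivalence relation, $xEy$. ∎

## 6. Proof of Theorem B

### A test set

Let $\mathcal D$ be the coanalytic set of sequences $w=(w_\delta)_{\delta<\omega_1}$, with $w_\delta\in2^\delta$, such that
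$$\forall z\in2^{\omega_1}\ \exists\text{ limit }\delta\quad z{\restriction}\delta=w_\delta.$$

Let NI be the coanalytic set of pairs of nonisomorphic Suslin trees. If isomorphism on ST is complete, then $\mathcal D$ reduces to NI. To see this, reduce the equivalence relation whose only nonsingleton class is the complement of $\mathcal D$, and compare with a fixed member of that class.

Let $\mathbb D$ add a sequence $w$ by countable initial segments. It forces $w\in\mathcal D$, by the usual proof that it adds a diamond sequence. Let
$$Q_w=\{q\in2^{<\omega_1}:q{\restriction}\delta\ne w_\delta\text{ for all limit }\delta\le|q|\},$$
ordered by extension. A condition extends to any countable length: use the next $\omega$ bits to diagonalize against the countably many relevant $w_\delta$. Thus $Q_w$ adds a witness $z$ to $w\notin\mathcal D$.

The iteration $\mathbb D*\dot Q_w$ has a dense $\sigma$-closed subset of size $\aleph_1$. It consists of the pairs $((w_\delta)_{\delta\le\beta},q)$ with $|q|=\beta$. At a new limit $\beta$, choose $w_\beta$ different from the union of the second coordinates.

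### Preservation

A *subtree* is an uncountable downward closed subset. Call an extension, or a forcing, *conservative* if it adds no $\omega$-sequences of ground model elements, and every subtree of an old $\omega_1$-tree contains an old subtree. Conservative extensions compose.

**Lemma 6.1.** Conservative extensions preserve membership in AT, ST and NI.

*Proof.* A cofinal branch has no proper subtree, so no cofinal branches are added.

Every subtree of a Suslin tree contains a cone. The downward closure of an antichain in a regular tree contains no cone. So Suslin trees are preserved.

Suppose $h:T\to T'$ is an isomorphism between old Suslin trees in the extension. For $u\in T$, the pairs $(t,h(t))$ with $t$ comparable to $u$ form a subtree of the level product of $T$ and $T'$. This contains an old subtree, whose first projection contains a cone above $u$. So the restriction of $h$ to the cone above $v$ is old for densely many $v$. A maximal antichain of such nodes $v$ is countable. The corresponding restrictions form an old sequence, and they determine $h$. ∎

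For a countable $M\prec H(\theta)$ containing a poset $Q$, consider the following property.

$(*)_M$: For every $q\in Q\cap M$ and every countable family of dense subsets of $Q\cap M$, some $r\le q$ lies below a member of each.

**Lemma 6.2.**

1. If $(*)_M$ holds for stationarily many $M$, for all large $\theta$, then $Q$ is conservative.
2. If it holds for club many $M$ and $|Q|=\aleph_1$, then $Q$ specializes no nonspecial rooted $\omega_1$-tree.

*Proof.* Meeting the dense sets in $M$ shows that no $\omega$-sequences are added.

Let $T\in M$ be an $\omega_1$-tree, and let $\delta=M\cap\omega_1$. For a name $\dot R\in M$ for a downward closed subset of $T$, put $R_q=\{u:q\Vdash u\in\dot R\}$.

Given $t\in T_\delta$, densely many conditions of $Q\cap M$ either force some strict predecessor of $t$ out of $\dot R$, or force all of them into $\dot R$. Apply $(*)_M$ to these sets, for all $\dot R$ and $t$. Below any given condition of $M$ we obtain $r$ forcing:

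(†) If all strict predecessors of $t\in T_\delta$ lie in $\dot R$, then they all lie in $R_q$ for some $q\in M$ with $r\le q$.

For (1), a subtree meets $T_\delta$. The resulting set $R_q\in M$ meets every level below $\delta$, so it is uncountable.

For (2), suppose a condition forces that $\dot\sigma:T\to\omega$ is injective on chains. Let $\dot R^n$ name the set of $u$ such that no $v\le u$ has colour $n$. Let $A_{q,n}$ be the antichain of minimal elements of $T\setminus R^n_q$.

Given $t\in T_\delta$, extend $r$ to decide $\dot\sigma(t)=n$. By (†), $t\in A_{q,n}$ for some $q\in M$. Enumerate $Q$ as $(q_\xi)_{\xi<\omega_1}$. We obtain $T_\delta\subseteq\bigcup_{\xi<\delta}\bigcup_nA_{q_\xi,n}$ for club many $\delta$. By Lemma 2.1, $T$ is already special. ∎

Property $(*)_M$ holds in the following cases, where $\delta=M\cap\omega_1$:

- $Q$ is $\sigma$-closed.
- $Q$ shoots a club through a stationary set containing $\delta$, by closed initial segments.
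- $Q=Q_w$. Begin the descending sequence with an extension of $q$ that is not an initial segment of $w_\delta$, and make the lengths cofinal in $\delta$.

### The Cohen model

Let $V[G]$ be the extension by $\mathrm{Add}(\omega_1,\omega_2)$. Suppose it satisfies an equation $A=f^{-1}(B)$, where $f$ is continuous and each of $A,B$ is analytic or coanalytic. The codes lie in an intermediate model $V'$ over which $V[G]$ is again an $\mathrm{Add}(\omega_1,\omega_2)$-extension.

**Transfer.** The equation holds in every extension of $V'$ by a $\sigma$-closed poset $P$ of size $\aleph_1$.

Indeed, by homogeneity $\mathrm{Add}(\omega_1,\omega_2)$ forces the equation over $V'$. Under CH this forcing is equivalent to $P\times\mathrm{Add}(\omega_1,\omega_2)$. Finally, analytic statements are absolute for $\sigma$-closed forcing, since such forcing adds no cofinal branch to a tree of height $\omega_1$ that has none.

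**Failure of completeness.** Suppose $f$ reduces $\mathcal D$ to $\mathcal X$, where $\mathcal X$ is AT, ST, NI or the complement of sAT. Let $(w,z)$ be $\mathbb D*\dot Q_w$-generic over $V'$. By transfer, $f(w)\in\mathcal X$ in $V'[w]$, while $f(w)\notin\mathcal X$ in $V'[w][z]$. This contradicts Lemmas 6.1 and 6.2.

The same argument shows that Stat reduces to neither AT nor ST. In place of $(w,z)$, add a Cohen set $X\subseteq\omega_1$, which is stationary and costationary, and then shoot a club through its complement. This iteration also has a dense $\sigma$-closed subset of size $\aleph_1$.

**AT and ST are not analytic.** Let $J$ be Jech's forcing of normal trees of countable successor height, ordered by end-extension. It adds a Suslin tree $T$. Both $J$ and $J*\dot T$ have dense $\sigma$-closed subsets of size $\aleph_1$.

An analytic definition of AT or ST would, by transfer, be correct in both extensions of $V'$. A witness for $T$ in the first remains a witness in the second, where $T$ has a cofinal branch. This is a contradiction.

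**sAT is not coanalytic.** Let $J'$ consist of the pairs $(t,\sigma)$ such that $t\in J$, the map $\sigma:t\to\mathbb Q$ is strictly increasing, and the following holds. For every $u\in t$ and $\varepsilon>0$, each higher level of $t$ contains some $v\supset u$ with $\sigma(v)<\sigma(u)+\varepsilon$.

Order $J'$ by end-extension. The usual construction of a special Aronszajn tree shows that $J'$ is $\sigma$-closed and that conditions extend to every greater countable successor height.

The map $(t,\sigma)\mapsto t$ is a projection to $J$. Given $t'$ end-extending $t$, extend $(t,\sigma)$ to the height of $t'$. Then transport the result to $t'$ by an isomorphism fixing $t$, using Lemma 5.1.

So the generic tree $T$ is Suslin in $V'[T]$ and special in the $J'$-extension. As before, the complement of sAT has no analytic definition. This proves Theorem B. ∎

## 7. Proof of Theorem C

### 7.1. A class of forcings

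Let $\kappa$ be inaccessible. Force with countable sequences of countable elementary submodels of $H(\omega_1)$, ordered by end-extension. Call the extension $V_0$ and the generic sequence $K=(K_\delta)_{\delta<\omega_1}$. CH holds in $V_0$. No later forcing will add $\omega$-sequences, so $K_\delta\prec H(\omega_1)$ throughout. Forcing notions may be preorders.

Let $M$ be a countable elementary submodel of a transitive set including $\omega_1$, with $\delta=M\cap\omega_1$ an ordinal. Call $M$ *captured* if its transitive collapse $\bar M$ lies in $K_\delta$. Call $g\subseteq M$ *captured* if both $\bar M$ and the pointwise image $\bar g$ lie in $K_\delta$.

An *$M$-generic filter* for $P\in M$ is a filter on $P\cap M$ that meets every dense subset of $P$ belonging to $M$. We use two observations for $M\prec H(\chi)$, with $\chi$ large.

- If $M$ is captured, every $p\in P\cap M$ belongs to a captured $M$-generic filter. More generally, since $K_\delta\prec H(\omega_1)$, countable constructions from collapsed data in $K_\delta$ can be carried out in $K_\delta$.
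- A lower bound for an $M$-generic $g$ forces that $M[\dot G]$ has no new ground model elements and collapses to $\bar M[\bar g]$. If $g$ is captured, it therefore forces that $M[\dot G]$ is captured.

In $V_0$ we have:

**(S)** For every regular $\theta\ge\omega_2$, stationarily many countable $M\prec H(\theta)$ are captured.

To see this, take a ground model $M\prec H(\chi)$ containing a given condition and a name for a club. Take an $M$-generic $g$ containing the condition. Extend $\bigcup g$, which has length $\delta$, by a model $K_\delta\ni\bar M[\bar g]$. This forces $M[\dot G]\cap H(\theta)$ to be a captured member of the club.

**Definition.** A forcing $P$ is *$K$-complete* if there are a transitive $H\supseteq\omega_1\cup\{P\}$ and a club $\mathcal C$ of countable $M\prec H$ containing $P$ such that, for $M\in\mathcal C$, every captured $M$-generic filter has a lower bound.

The same assertion then holds for all countable $M\prec H(\chi)$ containing $P$ and $K$, for large $\chi$: intersect $M$ with a witnessing $H\in M$. A witness $(H,\mathcal C)$ remains a witness in extensions with no new $\omega$-sequences.

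All $\sigma$-closed forcings are $K$-complete. The class is closed under restriction below a condition and under lottery sums (disjoint unions with a new top element). By the two observations, a $K$-complete forcing over a model of (S) adds no $\omega$-sequences and preserves (S).

**Lemma 7.1.** Assume (S). A countable support iteration $P_\lambda$ of $K$-complete forcings is $K$-complete. If the iterands are also conservative, so is $P_\lambda$.

*Proof.* We use induction on $\lambda$. Let $M\prec H(\chi)$ be countable and contain $K$ and the iteration. We prove a stronger assertion:

(‡) If $g$ is $M$-generic and $g{\restriction}(\xi+1)$ is captured for every $\xi\in M\cap\lambda$, then $g$ has a lower bound.

Construct $r$ with support in $M\cap\lambda$. Suppose $\xi\in M$ and $r{\restriction}\xi$ bounds $g{\restriction}\xi$. Then $r{\restriction}\xi$ forces that the conditions $p(\xi)$, for $p\in g$, generate an $M[\dot G_\xi]$-generic filter. Its collapse is computed from those of $M$ and $g{\restriction}(\xi+1)$, so it is captured. Let $r(\xi)$ name a lower bound. All members of $g$ have support contained in $M$, so the resulting $r$ bounds $g$.

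For conservativity, only limit $\lambda$ needs an argument. Suppose $p_0$ forces that $\dot R$ is a subtree of an old $\omega_1$-tree $T$ containing no old subtree. By induction, it also forces that $\dot R$ contains no subtree from any stage $\xi<\lambda$.

Take a captured $M$ containing these objects, with $\delta=M\cap\omega_1$. List $T_\delta$ as $(t_n)$, and list the dense open subsets of $P_\lambda$ in $M$ as $(D_n)$. Choose $0=\xi_0<\xi_1<\cdots$ cofinal in $M\cap\lambda$.

We construct decreasing $p_n\in M$ and coherent captured $M$-generic filters $g_n$ for $P_{\xi_n}$, with $p_n{\restriction}\xi_n\in g_n$. Given these, pass to a $P_{\xi_n}$-generic $G$ containing a lower bound for $g_n$. The set of nodes that $p_n$ forces into $\dot R$ in the quotient is downward closed, so it must be countable. It belongs to $M[G]$, so it omits some $u<t_n$.

By elementarity there is $p_{n+1}\le p_n$ in $M\cap D_n$ such that $p_{n+1}{\restriction}\xi_n\in g_n$ and $p_{n+1}\Vdash u\notin\dot R$. Working with the collapses in $K_\delta$, extend $g_n$ to a captured $g_{n+1}$ containing $p_{n+1}{\restriction}\xi_{n+1}$.

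The $p_n$ generate an $M$-generic filter $g$ with $g{\restriction}\xi_n=g_n$. By (‡) it has a lower bound. This bound forces $\dot R\cap T_\delta=\emptyset$, a contradiction. ∎

### 7.2. The two models

Over $V_0$, perform one of two countable support iterations of length $\kappa$.

- **Model I.** At stage $\xi$, use the lottery sum of all $K$-complete preorders on subsets of $\max(\omega_1,\xi)$.
- **Model II.** Use only those that are also conservative.

Write $V_\xi$ for the model at stage $\xi$. By the standard iteration theory [1], proper initial segments have size below $\kappa$, and the iteration and its tails are $\kappa$-cc. Hence every subset of $\omega_1$ appears at a stage below $\kappa$. The quotients between stages are again countable support iterations, so Lemma 7.1 applies to them.

In Model I, density and upward absoluteness of $K$-completeness give:

**Absorption.** If $P\in V_\xi$ is $K$-complete and $|P|<\kappa$, the tail forces that $V_{\eta+1}$ contains a $P$-generic over $V_\eta$ for unboundedly many $\eta<\kappa$.

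Applying this to collapses shows that $\kappa=\omega_2$ in Model I.

**Model I satisfies $\diamondsuit^+$.** Given $X\subseteq\omega_1$ in $V_\xi$, consider the closed bounded sets $c\subseteq\omega_1$ such that $X\cap\alpha,\ c\cap\alpha\in K_\alpha$ for all $\alpha\in c$. Order them by end-extension. By (S), conditions have extensions with arbitrarily large maxima.

If $g$ is a captured generic filter over a model containing $X$, then $X\cap\delta$ and $\bigcup g$ belong to $K_\delta$. So $\bigcup g\cup\{\delta\}$ is a lower bound. This forcing is therefore $K$-complete, and absorption provides the required club.

**Model II satisfies $\diamondsuit^*$.** For $X\subseteq\omega_1$ in $V_\xi$, the set $\{\alpha:X\cap\alpha\in K_\alpha\}$ is stationary at every later stage, by (S). Shooting a club through it is $K$-complete by the preceding argument, and conservative by Lemma 6.2. By density this forcing is used at some stage.

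### 7.3. Testing a reduction

Suppose that in either final model $\mathcal D=f^{-1}(\mathcal X)$, where $f$ is continuous and $\mathcal X$ is AT, ST or NI. Choose $\xi<\kappa$ such that $V_\xi$ contains a code for $f$ and the tail forces this equation.

Now let $(w,z)$ be any $\mathbb D*\dot Q_w$-generic over $V_\xi$. Both $V_\xi[w]$ and $V_\xi[w][z]$ are extensions by $\sigma$-closed posets of size $\aleph_1$. So both are possible outcomes of stage $\xi$.

**Lemma 7.2.**

1. Over $V_\xi[w]$, the remaining tail forces $f(w)\in\mathcal X$. In particular, $f(w)\in\mathcal X$ in $V_\xi[w]$.
2. Over $V_\xi[w][z]$, the remaining tail forces $f(w)\notin\mathcal X$.

*Proof.* Part 2 holds because $z$ witnesses $w\notin\mathcal D$. For part 1, coanalytic statements are downward absolute, so it suffices to show that the $K$-complete tail $\dot R$ forces $w\in\mathcal D$.

In $V_\xi$, take a condition of $\mathbb D*\dot R$ and a name $\dot y$ for an element of $2^{\omega_1}$. Choose a captured $M$ containing them, and a captured $M$-generic $g$ through the condition. The decisions about $\dot y$ made in $g$ form a sequence $s\in2^\delta$, where $\delta=M\cap\omega_1$.

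Extend the union of the first coordinates of $g$ by setting $w_\delta=s$. This forces the second coordinates to generate a captured generic filter, which has a lower bound. The resulting condition forces $\dot y{\restriction}\delta=w_\delta$. ∎

**Proof of Theorem C(2).** In Model II, $Q_w$ followed by the tail is conservative over $V_\xi[w]$. So Lemma 7.2 contradicts Lemma 6.1. Hence $\mathcal D$ reduces to none of AT, ST and NI. ∎

### 7.4. ST is not complete in Model I

Suppose $\mathcal D=f^{-1}(\mathrm{ST})$. Work in $V_\xi[w]$, where $T=f(w)$ is Suslin.

By Lemma 7.2(2) and the $\kappa$-cc, some forcing $P=Q_w*\dot R$ of size below $\kappa$ makes $T$ non-Suslin, with $\dot R$ forced to be $K$-complete. Let $\dot O$ name the upward closure of an uncountable maximal antichain. It is forced to be dense and open in $T$, and to include no level of $T$.

We construct a $K$-complete forcing of size below $\kappa$ that also makes $T$ non-Suslin. By absorption, this contradicts Lemma 7.2(1).

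Let $P^*$ consist of the nonempty countable subsets of $P$. Put $\Gamma'\le\Gamma$ if every member of $\Gamma'$ extends a member of $\Gamma$, and every member of $\Gamma$ has an extension in $\Gamma'$.

**$P^*$ is $K$-complete.** Let $M\prec H(\chi)$ contain these objects, with $\delta=M\cap\omega_1$. Let $g$ be a captured $M$-generic filter for $P^*$. Choose a descending sequence $(\Gamma_n)$ generating $g$, with the collapsed sequence in $K_\delta$. Genericity gives two facts.

- For every dense open $D\subseteq P$ in $M$, we have $\Gamma_m\subseteq D$ for all large $m$.
- Every $p\in\Gamma_n$ has, in some later $\Gamma_m$, two extensions with incompatible first coordinates.

Fix $p\in\Gamma_n$. Continue these two extensions to descending sequences through all later $\Gamma_m$, choosing the collapsed sequences in $K_\delta$. They generate two captured $M$-generic filters for $P$.

For at least one of these filters, the union of the first coordinates differs from $w_\delta$. That union is a condition of $Q_w$, and it forces the second coordinates to generate a captured generic filter. So this filter has a lower bound $r_{n,p}\le p$ in $P$. The countable set of all $r_{n,p}$ is a lower bound for $g$ in $P^*$.

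**$P^*$ makes $T$ non-Suslin.** For a $P^*$-generic $G$, let
$$O^*=\{t\in T:\exists\Gamma\in G\ \forall p\in\Gamma\ \ p\Vdash t\in\dot O\}.$$
This set is open.

To see that it is dense, fix $\Gamma$ and $t$. For each $p\in\Gamma$, the nodes that some extension of $p$ forces into $\dot O$ form a dense open subset of $T$. Since $T$ is Suslin, some $t'\ge t$ lies in all these countably many sets. Extend every member of $\Gamma$ to force $t'\in\dot O$. The resulting condition forces $t'\in O^*$.

Given $\Gamma$ and $\beta$, extend one member of $\Gamma$ to force a particular $t\in T_\beta$ out of $\dot O$. The resulting condition forces $t\notin O^*$.

Thus $O^*$ is dense and open and includes no level. So $T$ is not Suslin in the extension. ∎

### 7.5. KT is analytic in Model I

A *certificate* for a regular $\omega_1$-tree $T$ consists of a preorder $P$ on a nonempty subset of $\omega_1$, dense sets $D_i\subseteq P$ for $i<\omega_1$, a club $C$, and a map $h$ from $P$ to countable chains of $T$, such that:

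1. For $\delta\in C$, every filter $g\in K_\delta$ on $P\cap\delta$ that meets all $D_i$, $i<\delta$, has a lower bound in $P$.
2. If $p'\le p$, then $h(p')\supseteq h(p)$. For each $\beta$, the set of $p$ such that $h(p)$ meets $T_\beta$ is dense.
3. Every $p$ has extensions $p',p''$ such that $h(p')\cup h(p'')$ is not a chain.

These conditions quantify only over $H(\omega_1)$, which has size $\aleph_1$. They therefore define a Borel relation with parameter $K$, and having a certificate is an analytic property. We show that it characterizes Kurepa trees.

Suppose $T$ has a certificate. Both lie in some $V_\xi$. By (1), $P$ is $K$-complete there. By (2) and (3), forcing with $P$ over any later $V_\eta$ adds a new cofinal branch $\bigcup_{p\in G}h(p)$. Absorption gives $\kappa=\aleph_2$ branches.

Conversely, suppose $T\in V_\xi$ is Kurepa in $V_\kappa$. Fewer than $\kappa$ of its branches lie in $V_\xi$. So in $V_\xi$ there are a $K$-complete $R$ of size below $\kappa$ and an $R$-name $\dot b$ for a new cofinal branch: take a proper initial segment of the tail, below a suitable condition. Choose a witness $(H,\mathcal C)$ to the $K$-completeness of $R$, with $|H|<\kappa$.

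In $V_\kappa$, fix a bijection $e:\omega_1\to H$. Let $P$ be the pullback of $R$ under $e$, and put
$$h(p)=\{t:e(p)\Vdash t\in\dot b\},$$
with forcing computed in $V_\xi$. Since $\dot b$ is forced to be a new cofinal branch, these chains are countable, and (2) and (3) hold.

Let $D_i$ be the pullback of $e(i)$ if $e(i)$ is a dense subset of $R$, and let $D_i=P$ otherwise. Since $K$ witnesses $\diamondsuit^+$, there is a club $C$ of ordinals $\delta$ such that
$$e[\delta]\in\mathcal C,\qquad e[\delta]\cap\omega_1=\delta,\qquad\{(i,j)\in\delta^2:e(i)\in e(j)\}\in K_\delta.$$
For such $\delta$, the collapse of $e[\delta]$ and the induced map from $\delta$ onto it belong to $K_\delta$. So if $g$ is as in (1), then $e[g]$ is a captured $e[\delta]$-generic filter and has a lower bound. This verifies (1).

Thus KT is analytic. By Theorem A(2) it is $\Sigma^1_1$-complete. Together with §7.4, this proves Theorem C(1). ∎
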